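# Horse Race Random Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which joint distributions of choice and response time a horse race model can generate across menus when finishing times are arbitrarily dependent. Two axioms are necessary and sufficient, and a third characterizes races without ties. This extends Falmagne's theorem to response times. It also gives the full empirical content of dependent competing risks and of the Roy model when the set of risks or sectors varies. We further characterize mean response times, and we complete the race model inequalities for any number of channels when the winner is unobserved. For binned data we obtain a linear test and find all of its irredundant inequalities.

## 1 Introduction

Choices take time. A standard account of what is chosen and when is the horse race model (Raab, 1962; Marley and Colonius, 1992). Each alternative has a random finishing time. The available alternative that finishes first is chosen, and its finishing time is the response time. In competing risks, the alternatives are causes of failure. In the Roy model, they are sectors and time is a decreasing transformation of earnings.

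On a single menu the model says essentially nothing. This is known in all three literatures (Tsiatis, 1975; Heckman and Honoré, 1990; Marley and Colonius, 1992). Its content lies in the requirement that one distribution of finishing times explain every menu. If times are discarded, Falmagne (1978) describes that content completely. With times, there is a large stock of necessary conditions, including those of Miller (1982), Grice et al. (1984), Colonius and Vorberg (1994), and Townsend and Nozawa (1995). To our knowledge, necessary and sufficient conditions on choices and times across menus have remained open. We provide them, for any finite number of alternatives and with no assumption of independence or smoothness.

Our main result uses two axioms. Complete monotonicity applies the inequalities of Block and Marschak (1960) to choice and time jointly. Facilitation applies them to the probability that no response has yet been made. The Möbius inverse of the data is a flow over time on the lattice of menus. The first axiom makes this flow non-negative, and the second prevents mass from leaving a node before it has arrived. We then obtain sharp bounds for unobserved menus and the exact condition under which ties can be avoided.

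We next turn to coarser data. When only choice probabilities and mean response times are recorded, finitely many conditions characterize the model. When only times are recorded, we give the complete list of race model inequalities. A special case is a converse to the survivor interaction contrast test of Townsend and Nozawa (1995).

Our last results concern testing. With $n$ alternatives and $K$ time bins, the model has fewer than $K(n+2)2^{n-1}$ facets if the winner is recorded. If it is not, the number of facets is doubly exponential in $n$ once $K\ge3$.

Section 2 sets up the model, Section 3 characterizes it, and Section 4 develops the test. Section 5 concludes and reviews related work. The appendices contain the proofs.

## 2 Model

### 2.1 Primitives

Fix a finite set $X$ of $n$ alternatives. A *menu* is a nonempty subset of $X$, and a *domain* $\mathcal D$ is a nonempty collection of menus. A domain is *upper* if it contains every superset of each of its menus. Examples are the collection of all menus and the collection of menus obtained by removing at most $k$ alternatives. We write $A\cup x$ and $A\setminus x$ for adding and removing one element.

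A *race* is a pair $(\succ,T)$, where $\succ$ is a linear order on $X$ and $T\in[0,\infty)^X$ satisfies $T_x\le T_y$ whenever $x\succ y$. The order serves to break ties. The *winner* of a menu is its $\succ$-best element. For a given race, let
$$L_x=\{x\}\cup\{y: x\succ y\},\qquad R_t=\{y:T_y>t\}.$$
Thus $R_t$ is the set of alternatives still running at time $t$.

### 2.2 Data Generating Process

Each agent draws a race from a distribution that does not depend on her menu. She reports the winner of the menu at its finishing time.

**Definition 1.** A **timed choice rule** $p$ assigns to each $x\in A\in\mathcal D$ a non-negative Borel measure $p(x,A,\cdot)$ on $[0,\infty)$, with $\sum_{x\in A}p(x,A,[0,\infty))=1$.

The number $p(x,A,E)$ is the probability that $x$ is chosen from $A$ at a time in $E$. The *survival function* of $A$ is $S(A,t)=\sum_{x\in A}p(x,A,(t,\infty))$. We set $S(A,t)=1$ for $t<0$.

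**Definition 2.** A distribution $\nu$ over races **represents** $p$ if, for all $x\in A\in\mathcal D$ and all Borel sets $E$,
$$p(x,A,E)=\nu(x\text{ wins }A,\ T_x\in E).$$
We call $p$ **consistent** with the horse race model if it has a representation. A representation is **tie-free** if the $T_x$ are almost surely distinct.

A random non-decision time is already covered, since adding it to every $T_x$ gives another race. For the Roy model, take $T_x=e^{-Y_x}$, where $Y_x$ is potential earnings in sector $x$.

## 3 Characterization and Axiomatics

Throughout this section $\mathcal D$ is an upper domain.

### 3.1 Choices and Times

For $x\in A\in\mathcal D$, define the Möbius inverses
$$q(x,A,E)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}p(x,B,E),\qquad w(A,t)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}S(B,t).$$
They contain everything that the data reveal about a representation.

**Theorem 1.** *A distribution $\nu$ represents $p$ if and only if*
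$$q(x,A,E)=\nu(L_x=A,\ T_x\in E)$$
*for all $x\in A\in\mathcal D$ and all Borel sets $E$. In that case $w(A,t)=\nu(R_t=A)$.*

Both inverses are therefore probabilities, which leads to our two axioms.

**Axiom 1 (Complete Monotonicity).** $q(x,A,E)\ge0$ for all $x\in A\in\mathcal D$ and all Borel sets $E$.

**Axiom 2 (Facilitation).** $w(A,t)\ge0$ for all $A\in\mathcal D$ and all $t\ge 0$.

Complete monotonicity implies that enlarging a menu cannot make it more likely that a given alternative is chosen in a given time window. Facilitation implies that enlarging a menu speeds up responses, with diminishing returns. One can read $w(A,t)$ as the Block–Marschak polynomial of a fictitious alternative, namely a deadline at time $t$. The next two examples use all menus of $X=\{x,y\}$ and show that neither axiom implies the other. We write $\delta_t$ for a unit mass at $t$.

**Example 1 (Choice Overload).** An alternative offered alone is taken at time 1 or time 2 with equal probability. When both are offered, agents wait until time 2 and split evenly. Then $q(x,\{x\},\cdot)=q(y,\{y\},\cdot)=\frac12\delta_1$, so complete monotonicity holds. However, $w(\{x\},1)=-\frac12$.

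**Example 2 (The Wrong Winner).** Offered alone, $x$ is taken at time 1 and $y$ at time 2. When both are offered, $y$ is taken at time 1. The choices are rational, and the times are those of a race, so facilitation holds. However, $q(y,\{y\},\{1\})=-1$. Testing choices and times separately misses this violation.

These two axioms exhaust the content of the model.

**Theorem 2.** *A timed choice rule on an upper domain is consistent with the horse race model if and only if it satisfies complete monotonicity and facilitation.*

When $\mathcal D=\{X\}$ both axioms hold automatically, which recovers the absence of restrictions on a single menu. With more menus, times also help to identify preferences.

**Example 3 (Identification through Timing).** Half of the agents finish $a,b,c,d$ in that order at times $1,2,3,4$. The others finish $b,a,d,c$ at times $5,6,7,8$. Choice probabilities alone cannot distinguish this population from an even mixture of the orders $abdc$ and $bacd$ (Fishburn, 1998). Suppose that times are observed on all menus. By Theorem 1, half of the agents are left with $\{c,d\}$ at time 2, the rest are left with it at time 6, and half finish $c$ at time 3. The last group must be the first, so the distribution of orders is identified.

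We can also bound behavior on an unobserved menu $B$. In competing risks, this is the effect of eliminating all causes outside $B$. Define
$$\underline S(B,t)=\sum_{A\in\mathcal D:\,A\supseteq B}w(A,t),\qquad
\overline S(B,t)=\underline S(B,t)+\sum_{\substack{z\in A\in\mathcal D:\\ B\subseteq A\setminus z\notin\mathcal D}}q(z,A,[0,t]).$$

**Theorem 3.** *Let $p$ be consistent, let $B\notin\mathcal D$ be a menu, and let $t\ge0$. As $\nu$ ranges over the representations of $p$, the values of $\nu(\min_{x\in B}T_x>t)$ form exactly the interval $[\underline S(B,t),\overline S(B,t)]$.*

For $\mathcal D=\{X\}$ and a singleton $B$, these are the bounds of Peterson (1976).

### 3.2 Races without Ties

It is common to require that ties have probability zero. This is harmless for choice probabilities alone. With times it is a real restriction, even if the data have densities.

**Example 4 (Forced Ties).** Let $X=\{x,y\}$. On every menu the response time is uniform on $[0,1]$, and an independent fair coin decides the choice from $X$. Both axioms hold. But $T_x$, $T_y$ and their minimum have the same distribution, so $T_x=T_y$ almost surely in every representation.

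Write $w(A,t-)$ for the left limit at $t$, and let $Z_A=\{t\ge0:w(A,t-)=0\}$. Our next axiom says that agents can leave a state only if some have been waiting there.

**Axiom 3 (Separation).** For all $A\in\mathcal D\setminus\{X\}$ and all $t\ge0$,
$$\sum_{x\in A}q(x,A,\{t\})\le w(A,t-)\qquad\text{and}\qquad\sum_{x\in A}q(x,A,Z_A)=0 .$$

**Theorem 4.** *A timed choice rule on an upper domain has a tie-free representation if and only if it satisfies complete monotonicity, facilitation, and separation.*

### 3.3 Mean Response Times

Many studies report only choice probabilities $\pi(x,A)$ and mean response times. Let $m(x,A)<\infty$ be $\pi(x,A)$ times the mean response time given that $x$ is chosen from $A$. We call $(\pi,m)$ *consistent* if some $\nu$ satisfies
$$\pi(x,A)=\nu(x\text{ wins }A),\qquad m(x,A)=\mathbb E_\nu[T_x\mathbf 1\{x\text{ wins }A\}]$$
for all $x\in A\in\mathcal D$. Let $\hat\pi$ and $\hat m$ be the Möbius inverses of $\pi$ and $m$, defined like $q$. Let $W$ be the Möbius inverse of the unconditional mean $\sum_{x\in A}m(x,A)$.

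**Theorem 5.** *The pair $(\pi,m)$ is consistent if and only if $\hat\pi\ge0$, $\hat m\ge0$, $W\ge0$, and $\hat m(x,A)=0$ whenever $\hat\pi(x,A)=0$.*

### 3.4 Unobserved Winners

In redundant signals experiments, the alternatives are sensory channels and every channel triggers the same response. The data are then only the survival functions $S(A,\cdot)$. We call them *consistent* if some $\nu$ satisfies $S(A,t)=\nu(\min_{x\in A}T_x>t)$ for all $A\in\mathcal D$ and all $t$. Facilitation is still meaningful, but complete monotonicity must be replaced.

**Axiom 4 (Attrition).** For every upper domain $\mathcal U\subseteq\mathcal D$, the function $t\mapsto\sum_{A\in\mathcal U}w(A,t)$ is non-increasing on $\mathbb R$.

**Theorem 6.** *Survival functions on an upper domain are consistent with the horse race model if and only if they satisfy facilitation and attrition.*

**Example 5 (Two Channels).** Let $F_x,F_y,F_{xy}$ be the three distribution functions. Facilitation is the bound $F_{xy}\ge\max\{F_x,F_y\}$ of Grice et al. (1984). Attrition says that $F_x+F_y-F_{xy}$ is non-decreasing. This is strictly stronger than Miller's (1982) inequality, which only asks that it be non-negative. For instance, let each channel alone respond at time 1 or 3, and let the pair respond at time 1 or 2, always with equal probability. Both classical bounds hold and attrition fails.

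**Example 6 (The Double Factorial Design).** Two channels are each run at low or high intensity, and high intensity weakly speeds up a channel on every trial. Take $X=\{a,a',b,b'\}$, and let $\mathcal D$ consist of the menus containing $\{a,b\}$. Channel $a$ finishes at $T_a$ at low intensity and at $\min\{T_a,T_{a'}\}$ at high intensity, and likewise for $b$. By Theorem 6, the four survival functions come from such a race if and only if
$$S_{HL}\ge S_{HH},\qquad S_{LH}\ge S_{HH},\qquad S_{LL}-S_{HL}-S_{LH}+S_{HH}\ge0,$$
and $S_{HL}+S_{LH}-S_{HH}$ is non-increasing on $\mathbb R$. The third inequality is the survivor interaction contrast of Townsend and Nozawa (1995). The monotonicity condition is exactly what must be added to obtain sufficiency.

## 4 Revealed Preferences

We now allow an arbitrary domain. A *grid* $0\le t_1<\dots<t_{K-1}$ divides time into the bins $E_1=[0,t_1]$, $E_k=(t_{k-1},t_k]$, and $E_K=(t_{K-1},\infty)$.

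Introduce variables $f(x,A,k)$ for $x\in A\subseteq X$ and $1\le k\le K$. Introduce also $g(A,k)$ for $A\subseteq X$ and $1\le k<K$. Fix $g(A,0)=\mathbf 1\{A=X\}$ and $g(A,K)=\mathbf 1\{A=\varnothing\}$. Consider the linear system
$$\sum_{B\supseteq A}f(x,B,k)=p(x,A,E_k)\qquad\text{for all }x\in A\in\mathcal D\text{ and all }k,\tag{1}$$
$$g(A,k-1)+\sum_{z\notin A}f(z,A\cup z,k)=g(A,k)+\sum_{x\in A}f(x,A,k)\qquad\text{for all }A\subseteq X\text{ and all }k,\tag{2}$$
$$f\ge0,\qquad g\ge0.\tag{3}$$

**Theorem 7.** *Let $p$ be a timed choice rule on any domain.*

1. *For a fixed grid, (1)–(3) has a solution if and only if some distribution over races reproduces every $p(x,A,E_k)$.*
2. *The rule $p$ is consistent with the horse race model if and only if (1)–(3) has a solution for every grid.*

For a fixed grid, the system asks for a non-negative solution to linear equations with known coefficients. The inference procedure of Fang et al. (2023) is designed for such hypotheses.

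### 4.1 Computational Burden

A test that enumerates types, as in Kitamura and Stoye (2018), needs one variable for each vertex of the model. A test based on inequalities needs one inequality for each facet. We count both when all menus are observed.

Let $D_n$ be the Dedekind number, which counts the families of subsets of $X$ that are closed under supersets. It satisfies $D_n\ge2^{\binom n{\lfloor n/2\rfloor}}$.

**Theorem 8.** *Let $n\ge2$ and $K\ge2$, and let $\mathcal D$ contain every menu.*

1. *The consistent binned rules form a polytope with $n!\binom{n+K-1}{n}$ vertices and dimension $Kn2^{n-1}-2^n+1$. It has exactly*
$$Kn2^{n-1}+(K-1)(2^n-2)-2n$$
*facets. These are given by $q(x,A,E_k)\ge0$ and $w(A,t_k)\ge0$, omitting the redundant inequalities for $q(x,X,E_1)$, $q(x,\{x\},E_K)$, and $w(X,t_k)$.*
2. *If winners are not recorded, the corresponding polytope has at least $(K-2)(D_n-2)$ facets.*

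| $n$ | Vertices, winner recorded | Facets, winner recorded | Facets, winner not recorded (at least) |
|---|---|---|---|
| 3 | 1,320 | 168 | 144 |
| 4 | 17,160 | 438 | 1,328 |
| 5 | 240,240 | 1,060 | 60,632 |
| 6 | 3,603,600 | 2,466 | 62,626,816 |

*Table 1: The size of the model with $K=10$ bins.*

Part 2 shows that no short list of linear race model inequalities is complete for many channels. A small test with auxiliary variables still exists. One simply sums (1) over $x\in A$, and the proof of Theorem 7 is unchanged.

## 5 Conclusion

Across menus, the horse race model says exactly that the Möbius inverse of the data is a feasible flow over time. A violation of our axioms cannot be explained by correlation among finishing times. Conversely, data that satisfy them cannot reject the model by any other test. Our closed-form axioms require an upper domain, and on other domains we offer the linear system instead. We do not treat designs that shift finishing times by known amounts, such as onset delays or changes in skill prices.

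### 5.1 Related Literature

The closest work is Marley and Colonius (1992). They represent well-behaved data on one menu by an independent race. They also obtain Luce's model from an independent race in which choice and time are independent. Tsiatis (1975) and Peterson (1976) study competing risks with a fixed set of causes. Heckman and Honoré (1990) and Mourifié et al. (2020) study the Roy model using price or instrument variation. Fudenberg et al. (2020) and Alós-Ferrer et al. (2021) analyze other models of response time in binary choice.

Race model inequalities are developed by Miller (1982), Grice et al. (1984), Colonius (1990), Colonius and Vorberg (1994), and Gondan and Blurton (2013). The two-channel case in Example 5 is essentially the known description of diagonal sections of bivariate copulas (Fredricks and Nelsen, 1997). Our proof of Theorem 6 combines Möbius inversion with the monotone couplings of Strassen (1965) and Kamae et al. (1977).

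Without times, Theorem 2 is due to Falmagne (1978), and McFadden (2005) treats upper domains. Fiorini (2004) introduced the flow argument that we use. Turansick (2024) takes the Möbius inverse of a joint outcome and attaches a second-period choice problem to each edge of Fiorini's graph. We use the same device with a time attached to each edge, as well as the dimension count by edges and nodes. In that model the objects attached to different edges can be drawn separately. Times must increase along a path, which is the source of Axioms 2 and 3.

Flow formulations for limited domains appear in Davis-Stober et al. (2018), Turansick (2025), and Chang et al. (2026). Time-expanded networks go back to Ford and Fulkerson (1962). Doignon and Saito (2023) study the facets of flow polytopes.

## Appendix A. Graphical Construction and Preliminary Results

Our graph has a node for each subset of $X$. For each $x\in A$ it has an edge $(x,A)$ from $A$ to $A\setminus x$. A race is a path from $X$ to $\varnothing$ together with non-decreasing times: it enters $X$ at time 0 and uses the edge $(x,L_x)$ at time $T_x$.

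For $A$ in an upper domain, define the measures
$$\mathrm{out}_A=\sum_{x\in A}q(x,A,\cdot),\qquad \mathrm{in}_A=\sum_{z\notin A}q(z,A\cup z,\cdot)\quad(A\ne X),\qquad \mathrm{in}_X=\delta_0 .$$

We use the flow decomposition theorem (Ford and Fulkerson, 1962) in the following form. In a finite acyclic graph, any non-negative edge weighting is a non-negative combination of directed paths, each running from a node with positive net outflow to a node with negative net outflow.

**Lemma 1.** *Let $r(x,A)$ be any real array on an upper domain, with Möbius inverse $\hat r$. For $A\in\mathcal D$,*
$$\sum_{x\in A}\hat r(x,A)-\sum_{z\notin A}\hat r(z,A\cup z)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}\sum_{x\in B}r(x,B).\tag{4}$$
*Consequently $\mathrm{in}_A[0,t]-\mathrm{out}_A[0,t]=w(A,t)$ for $t\ge0$, and $\mathrm{in}_A$ and $\mathrm{out}_A$ have the same total mass.*

*Proof.* Expand the left side of (4). For $x\in A$, the term $r(x,B)$ appears in the first sum with sign $(-1)^{|B\setminus A|}$. For $x\in B\setminus A$, it appears in the second sum with the opposite sign, and that sum is subtracted. This proves (4).

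Now take $r(x,B)=p(x,B,[0,t])$, so that $\sum_x r(x,B)=1-S(B,t)$. If $A\neq X$, the signs $(-1)^{|B\setminus A|}$ sum to zero, so the right side of (4) is $-w(A,t)$. If $A=X$, the claim reads $1-(1-S(X,t))=S(X,t)$. Letting $t\to\infty$ gives equality of the masses. ∎

**Lemma 2.** *Let $\alpha,\beta$ be non-negative measures on $[0,\infty)$ of equal finite mass $c$, with $\alpha[0,t]\ge\beta[0,t]$ for all $t$. Then some measure $\gamma$ with marginals $\alpha,\beta$ is concentrated on $\{(s,t):s\le t\}$. It can be taken concentrated on $\{s<t\}$ if and only if*

*(i) $\beta[0,t]\le\alpha[0,t)$ for all $t\ge0$, and*

*(ii) $\beta(Z)=0$, where $Z=\{t:\alpha[0,t)=\beta[0,t)\}$.*

*Proof.* For $u\in(0,c)$, let $a(u)=\inf\{t:\alpha[0,t]\ge u\}$, and define $b(u)$ from $\beta$ in the same way. Then $a\le b$. The image $\gamma$ of Lebesgue measure under $(a,b)$ proves the first claim.

Assume (i) and (ii), and suppose $a(u)=b(u)=t$. The definition of the quantiles and (i) give
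$$u\le\beta[0,t]\le\alpha[0,t)\le u,$$
so all four quantities are equal. If $t$ is an atom of $\beta$, then $u=\beta[0,t]$ lies in a fixed countable set. Otherwise $\beta[0,t)=\alpha[0,t)$, so $u\in b^{-1}(Z)$. This set has Lebesgue measure $\beta(Z)=0$. Hence $a<b$ almost everywhere.

Conversely, let $\gamma$ be concentrated on $\{s<t\}$. Then $t\le v$ implies $s<v$, which gives (i). Moreover,
$$\alpha[0,v)-\beta[0,v)=\gamma(s<v\le t).$$
Fix a rational $r$. For each $v\in Z$ with $v>r$, this identity gives $\gamma(s<r,\ t\ge v)=0$. The union of the half-lines $[v,\infty)$ over such $v$ equals the union of countably many of them. Therefore $\gamma(s<r<t,\ t\in Z)=0$. Taking the union over rational $r$ gives (ii). ∎

**Lemma 3.** *Consider a timed choice rule, or a family of survival functions, on any domain. If for every grid some distribution over races reproduces the bin probabilities, then the data are consistent.*

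*Proof.* Use the grid $1/j,2/j,\dots,j$. Let $r_j$ map each bounded bin to its right endpoint and the last bin to $j+1$. Take a distribution that reproduces the bin probabilities, and apply $r_j$ to all finishing times. Since $r_j$ is non-decreasing, the result is a distribution $\nu_j$ over races. It generates the image of the data under $r_j$.

If infinite times are allowed, races form a compact metrizable space. A subsequence of $(\nu_j)$ therefore converges weakly to some $\nu$. For $\varphi$ continuous on $[0,\infty]$, the function $\mathbf 1\{x\text{ wins }A\}\varphi(T_x)$ is continuous on this space, and so is its sum over $x\in A$. Since $r_j(t)\to t$ for each finite $t$, dominated convergence shows that $\nu$ generates the data.

In particular, the winning time in every observed menu is $\nu$-almost surely finite. Replace each infinite finishing time by the largest finite one. This gives a race and changes no observed outcome. ∎

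## Appendix B. Proofs from Section 3

### B.1 Proof of Theorem 1

An alternative $x\in A$ wins $A$ exactly when $A\subseteq L_x$. Hence $\nu$ represents $p$ if and only if
$$p(x,A,E)=\sum_{B\supseteq A}\nu(L_x=B,\ T_x\in E)\qquad\text{for all }x\in A\in\mathcal D\text{ and all }E.$$
Every $B$ in this sum lies in $\mathcal D$, so Möbius inversion gives the first claim. Similarly, $\min_{x\in A}T_x>t$ exactly when $A\subseteq R_t$. Thus $S(A,t)=\sum_{B\supseteq A}\nu(R_t=B)$, and inversion gives the second claim. ∎

### B.2 Proof of Theorem 2

Necessity follows from Theorem 1. For sufficiency, fix $A\in\mathcal D$. By Axiom 1, $\mathrm{in}_A$ and $\mathrm{out}_A$ are non-negative. By Axiom 2 and Lemma 1, they satisfy the hypothesis of Lemma 2. Let $\gamma_A$ be the resulting coupling, and disintegrate it as
$$\gamma_A(ds,dt)=\mathrm{in}_A(ds)\,\kappa_A(s,dt).$$
After a change on an $\mathrm{in}_A$-null set, $\kappa_A(s,\cdot)$ is a probability on $[s,\infty)$ for every $s$. Let $\phi_A(x,\cdot)$ be the density of $q(x,A,\cdot)$ with respect to $\mathrm{out}_A$. Choose versions that are non-negative and sum to one over $x\in A$ at every time.

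We generate a random race as follows.

1. Enter $X$ at time 0.
2. On entering $A\in\mathcal D$ at time $s$, draw $t$ from $\kappa_A(s,\cdot)$. Then draw $x\in A$ with probability $\phi_A(x,t)$. Rank $x$ next, set $T_x=t$, and enter $A\setminus x$ at time $t$.
3. On entering $C\notin\mathcal D$ at time $s$, rank the elements of $C$ in a fixed order, give them the times $s+1,s+2,\dots$, and stop.

Times are non-decreasing along the ranking, so the outcome is a race. We claim that for $A\in\mathcal D$, the edge $(x,A)$ is used at a time in $E$ with probability $q(x,A,E)$.

Argue by induction on $|X\setminus A|$. The probability of entering $A$ at a time in $E$ is $\mathrm{in}_A(E)$. For $A=X$ this is step 1. Otherwise it follows from the induction hypothesis, since each $A\cup z$ is in $\mathcal D$. Step 3 never visits a member of $\mathcal D$, because $\mathcal D$ is upper. By step 2, the entry and exit times at $A$ then have joint measure $\gamma_A$. The required probability is therefore
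$$\int_E\phi_A(x,t)\,\mathrm{out}_A(dt)=q(x,A,E).$$
Using the edge $(x,A)$ is the event $L_x=A$. By Theorem 1, the construction represents $p$. ∎

### B.3 Proof of Theorem 3

Take any representation. Let $C$ be the first node outside $\mathcal D$ on the path of the race, and let $\sigma$ be the time at which it is entered. If $\sigma>t$, then $R_t\in\mathcal D$. If $\sigma\le t$, then $R_t\subseteq C$, so $R_t\notin\mathcal D$.

Hence the event $\{B\subseteq R_t\}$ contains $\{B\subseteq R_t\in\mathcal D\}$. It is contained in the disjoint union of that event and $\{\sigma\le t,\ B\subseteq C\}$. By Theorem 1, these two events have probabilities $\underline S(B,t)$ and $\overline S(B,t)-\underline S(B,t)$. This proves the bounds.

No element of $C$ wins an observed menu, since $x\in C$ implies $L_x\subseteq C$. We may therefore change the finishing times in $C$ without affecting the data. Setting all of them to $\sigma$ attains the lower bound. Setting all of them to $\max\{\sigma,t\}+1$ attains the upper bound. Mixtures attain every value in between. ∎

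### B.4 Proof of Theorem 4

Fix $A\in\mathcal D\setminus\{X\}$. By Lemma 1, $w(A,t-)=\mathrm{in}_A[0,t)-\mathrm{out}_A[0,t)$. Separation at $A$ is thus exactly conditions (i) and (ii) of Lemma 2 for $\alpha=\mathrm{in}_A$ and $\beta=\mathrm{out}_A$.

Suppose that $p$ has a tie-free representation. Axioms 1 and 2 hold by Theorem 2. On the event that the race visits $A$, its entry and exit times have marginals $\mathrm{in}_A$ and $\mathrm{out}_A$ by Theorem 1. They are finishing times of different alternatives, so entry strictly precedes exit. Lemma 2 gives separation.

Conversely, suppose that the three axioms hold. In the proof of Theorem 2, choose each $\gamma_A$ with $A\ne X$ to be concentrated on $\{s<t\}$. Successive finishing times are then almost surely strictly increasing. ∎

### B.5 Proof of Theorem 5

By (4), $W(A)$ is the net outflow of $\hat m$ at $A\in\mathcal D$. The net outflow of $\hat\pi$ is 1 at $X$ and 0 at every other node of $\mathcal D$.

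Suppose that $\nu$ generates $(\pi,m)$. The inversion in Theorem 1 gives
$$\hat\pi(x,A)=\nu(L_x=A),\qquad \hat m(x,A)=\mathbb E_\nu[T_x\mathbf 1\{L_x=A\}].\tag{5}$$
Hence both are non-negative, and $\hat m$ vanishes wherever $\hat\pi$ does. The net outflow $W(A)$ is the expected time spent at node $A$, so it is non-negative too.

Conversely, assume the stated conditions. A *route* is a directed path that starts in $\mathcal D$ and ends at its first node outside $\mathcal D$. It is *full* if it starts at $X$.

Generate a random full route by leaving each node along an edge drawn with probability proportional to $\hat\pi$. Call its law $\lambda$. By conservation and induction, each edge $(x,A)$ with $A\in\mathcal D$ is used with probability $\hat\pi(x,A)$. Every full route whose edges all have $\hat\pi>0$ has positive probability.

Since $\hat m\ge0$ and $W\ge0$, flow decomposition gives $\hat m=\sum_\rho c_\rho\mathbf 1_\rho$ for some routes $\rho$ and weights $c_\rho>0$. Every edge of such a route has $\hat\pi>0$. By conservation of $\hat\pi$, we can extend $\rho$ backwards to a full route $\rho^*$ with $\lambda(\rho^*)>0$.

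Draw a full route $\eta$ from $\lambda$. At each node $A\in\mathcal D$ on it, wait for the length of time
$$\frac1{\lambda(\eta)}\sum_{\rho:\ \rho^*=\eta,\ \rho\text{ starts at }A}c_\rho$$
before taking the next edge. Complete the race as in step 3 of Section B.2.

The wait contributed by $\rho$ delays exactly those edges of $\rho^*$ that belong to $\rho$. Therefore, for $x\in A\in\mathcal D$,
$$\mathbb E[T_x\mathbf 1\{L_x=A\}]=\sum_{\rho\ni(x,A)}c_\rho=\hat m(x,A).$$
So (5) holds, and summing over supersets recovers $(\pi,m)$. ∎

### B.6 Proof of Theorem 6

If $\nu$ generates the data, then $w(A,t)=\nu(R_t=A)$ as in Theorem 1. This gives facilitation. Since $R_t$ shrinks with $t$, the probability $\nu(R_t\in\mathcal U)$ is non-increasing for each upper domain $\mathcal U$. This gives attrition.

For sufficiency we use the finite case of Strassen's (1965) theorem. It states that if two distributions $\mu,\mu'$ on a finite poset satisfy $\mu(U)\ge\mu'(U)$ for every up-set $U$, then they have a coupling in which the first coordinate dominates the second.

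Fix a grid, and order $\mathcal D\cup\{\varnothing\}$ by inclusion. For $1\le k<K$, let $\mu_k(A)=w(A,t_k)$ for $A\in\mathcal D$, and put the remaining mass on $\varnothing$. That mass is non-negative by attrition, since $\sum_{A\in\mathcal D}w(A,t)=1$ for $t<0$. Let $\mu_0$ and $\mu_K$ be the unit masses at $X$ and at $\varnothing$.

By attrition, each pair $\mu_{k-1},\mu_k$ satisfies Strassen's condition. Joining the couplings into a Markov chain gives random sets
$$X=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_K=\varnothing,\qquad Q_k\sim\mu_k .$$
Choose one point in each bin. Let $T_x$ be the chosen point of $E_k$, where $k$ is the first index with $x\notin Q_k$. Rank the alternatives by time, breaking ties in a fixed way. For $A\in\mathcal D$,
$$\Pr\Big(\min_{x\in A}T_x>t_k\Big)=\Pr(A\subseteq Q_k)=\sum_{B\supseteq A}w(B,t_k)=S(A,t_k).$$
Lemma 3 completes the proof. ∎

## Appendix C. Proofs from Section 4

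Let $\Gamma$ be the directed graph with nodes $(A,k)$ for $A\subseteq X$ and $1\le k\le K$. It has two kinds of edges:

- a *finishing* edge $(A,k)\to(A\setminus x,k)$ for each $x\in A$, carrying $f(x,A,k)$;
- a *waiting* edge $(A,k)\to(A,k+1)$ for $k<K$, carrying $g(A,k)$.

Conditions (2) and (3) say that $(f,g)$ is a unit flow from the source $(X,1)$ to the sink $(\varnothing,K)$. A source-to-sink path is the same thing as a linear order together with a non-decreasing assignment of bins.

### C.1 Proof of Theorem 7

Each race determines a path, which uses the finishing edge $(x,A,k)$ exactly when $L_x=A$ and $T_x\in E_k$. Averaging over $\nu$ gives a unit flow. The left side of (1) is then $\nu(x\text{ wins }A,\ T_x\in E_k)$.

Conversely, decompose a solution of (1)–(3) into paths. Choosing one point in each bin turns the paths into races. By (1), the resulting distribution reproduces the bin probabilities. This proves part 1. Part 2 follows from part 1 and Lemma 3. ∎

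### C.2 Proof of Theorem 8

*Part 1.* When all menus are observed, (1) determines $f(x,A,k)=q(x,A,E_k)$. Equation (2) then determines $g$, with $g(A,k)=w(A,t_k)$ for nonempty $A$ by Lemma 1. So the polytope is affinely isomorphic to the unit flow polytope of $\Gamma$. Its vertices are the paths, of which there are $n!\binom{n+K-1}{n}$.

The graph has $K2^n$ nodes and $Kn2^{n-1}+(K-1)2^n$ edges. Every edge lies on a source-to-sink path, so some unit flow is strictly positive. The incidence matrix of a connected graph has rank one less than the number of nodes. Hence the dimension is the number of edges, minus the number of nodes, plus one. This is $Kn2^{n-1}-2^n+1$.

Every facet comes from the non-negativity of some edge. Call an edge *exceptional* if it is the only edge into its head or the only edge out of its tail.

- The first kind are the $K-1$ waiting edges at $X$ and the $n$ finishing edges out of $(X,1)$.
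- The second kind are the $K-1$ waiting edges at $\varnothing$ and the $n$ finishing edges into $(\varnothing,K)$.

Since $n,K\ge2$, no edge is of both kinds, and no node has both in-degree one and out-degree one.

The flow on an edge of the first kind equals the total flow on the edges out of its head. None of those edges is of the second kind. Repeating this step forwards writes the flow as a sum of flows on non-exceptional edges. The same argument, run backwards, handles the second kind. So the inequalities for exceptional edges are redundant.

Now delete a non-exceptional edge. Every node other than the source still has an incoming edge, and every node other than the sink still has an outgoing edge. Thus every remaining edge lies on a source-to-sink path. The dimension count shows that the corresponding face is a facet. This facet contains a flow that is positive on all other edges, so different edges give different facets. Subtracting the $2(K-1)+2n$ exceptional edges gives the stated number.

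*Part 2.* The dimension in part 1 equals that of the affine space of arrays $p(x,A,E_k)$ that sum to one on each menu. Summing over winners maps this space onto the affine space of normalized time-only arrays. So the time-only polytope is full-dimensional in that space.

Use as coordinates the vectors $\mu_1,\dots,\mu_{K-1}$ on $2^X$ defined in Section B.6. By the argument there, the polytope is described by $\mu_k\ge0$ and
$$\mu_k(\mathcal U)\ge\mu_{k+1}(\mathcal U)\qquad\text{for }1\le k\le K-2,\tag{6}$$
where $\mathcal U$ ranges over the $D_n-2$ up-sets other than the empty family and $2^X$. It suffices to show that no inequality in (6) follows from the rest of this description.

Fix $k$ and $\mathcal U$. Let $H$ be the set of pairs $(A,A\setminus x)$ whose members are both inside $\mathcal U$ or both outside it. Writing $e_A$ for the unit mass at $A$, put
$$\Delta=\sum_{(A,B)\in H}(e_A-e_B)-\tfrac12(e_X-e_\varnothing).$$
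For a nontrivial up-set $\mathcal V$, the value $\Delta(\mathcal V)$ is the number of pairs in $H$ separated by $\mathcal V$, minus $\frac12$.

The pairs in $H$ connect every member of $\mathcal U$ to $X$ and every other set to $\varnothing$. Since $\mathcal V$ contains $X$ and omits $\varnothing$, it separates no pair only if $\mathcal V=\mathcal U$. Therefore $\Delta(\mathcal U)<0$, while $\Delta(\mathcal V)>0$ for all other nontrivial $\mathcal V$.

Let $\mu_{k+1}$ be uniform, and let $\mu_k=\mu_{k+1}+\varepsilon\Delta$ for a small $\varepsilon>0$. Let $\mu_j=e_X$ for $j<k$ and $\mu_j=e_\varnothing$ for $j>k+1$. This point violates the chosen inequality and no other. Hence the $(K-2)(D_n-2)$ inequalities in (6) define distinct facets. ∎

## References

Alós-Ferrer, C., E. Fehr, and N. Netzer (2021): "Time Will Tell: Recovering Preferences When Choices Are Noisy," *Journal of Political Economy*, 129.

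Block, H. D. and J. Marschak (1960): "Random Orderings and Stochastic Theories of Responses," in *Contributions to Probability and Statistics*, Stanford University Press.

Chang, H., K. Saito, and M. Zhu (2026): "Alternative Computational Formulations for Testing Discrete-Choice Random Utility Models: Half-Space and Network-Flow Formulations," arXiv:2611.19177.

Colonius, H. (1990): "Possibly Dependent Probability Summation of Reaction Time," *Journal of Mathematical Psychology*, 34.

Colonius, H. and D. Vorberg (1994): "Distribution Inequalities for Parallel Models with Unlimited Capacity," *Journal of Mathematical Psychology*, 38.

Davis-Stober, C. P., J.-P. Doignon, S. Fiorini, F. Glineur, and M. Regenwetter (2018): "Extended Formulations for Order Polytopes through Network Flows," *Journal of Mathematical Psychology*, 87.

Doignon, J.-P. and K. Saito (2023): "Adjacencies on Random Ordering Polytopes and Flow Polytopes," *Journal of Mathematical Psychology*, 114.

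Falmagne, J.-C. (1978): "A Representation Theorem for Finite Random Scale Systems," *Journal of Mathematical Psychology*, 18.

Fang, Z., A. Santos, A. M. Shaikh, and A. Torgovitsky (2023): "Inference for Large-Scale Linear Systems with Known Coefficients," *Econometrica*, 91.

Fiorini, S. (2004): "A Short Proof of a Theorem of Falmagne," *Journal of Mathematical Psychology*, 48.

Fishburn, P. C. (1998): "Stochastic Utility," in *Handbook of Utility Theory*, vol. 1, Kluwer.

Ford, L. R. and D. R. Fulkerson (1962): *Flows in Networks*, Princeton University Press.

Fredricks, G. A. and R. B. Nelsen (1997): "Copulas Constructed from Diagonal Sections," in *Distributions with Given Marginals and Moment Problems*, Kluwer.

Fudenberg, D., W. Newey, P. Strack, and T. Strzalecki (2020): "Testing the Drift-Diffusion Model," *Proceedings of the National Academy of Sciences*, 117.

Gondan, M. and S. P. Blurton (2013): "Generalizations of the Race Model Inequality," *Multisensory Research*, 26.

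Grice, G. R., L. Canham, and J. W. Gwynne (1984): "Absence of a Redundant-Signals Effect in a Reaction Time Task with Divided Attention," *Perception & Psychophysics*, 36.

Heckman, J. J. and B. E. Honoré (1990): "The Empirical Content of the Roy Model," *Econometrica*, 58.

Kamae, T., U. Krengel, and G. L. O'Brien (1977): "Stochastic Inequalities on Partially Ordered Spaces," *Annals of Probability*, 5.

Kitamura, Y. and J. Stoye (2018): "Nonparametric Analysis of Random Utility Models," *Econometrica*, 86.

Marley, A. A. J. and H. Colonius (1992): "The 'Horse Race' Random Utility Model for Choice Probabilities and Reaction Times, and Its Competing Risks Interpretation," *Journal of Mathematical Psychology*, 36.

McFadden, D. (2005): "Revealed Stochastic Preference: A Synthesis," *Economic Theory*, 26.

Miller, J. (1982): "Divided Attention: Evidence for Coactivation with Redundant Signals," *Cognitive Psychology*, 14.

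Mourifié, I., M. Henry, and R. Méango (2020): "Sharp Bounds and Testability of a Roy Model of STEM Major Choices," *Journal of Political Economy*, 128.

Peterson, A. V. (1976): "Bounds for a Joint Distribution Function with Fixed Sub-Distribution Functions: Application to Competing Risks," *Proceedings of the National Academy of Sciences*, 73.

Raab, D. H. (1962): "Statistical Facilitation of Simple Reaction Times," *Transactions of the New York Academy of Sciences*, 24.

Strassen, V. (1965): "The Existence of Probability Measures with Given Marginals," *Annals of Mathematical Statistics*, 36.

Townsend, J. T. and G. Nozawa (1995): "Spatio-Temporal Properties of Elementary Perception: An Investigation of Parallel, Serial, and Coactive Theories," *Journal of Mathematical Psychology*, 39.

Tsiatis, A. (1975): "A Nonidentifiability Aspect of the Problem of Competing Risks," *Proceedings of the National Academy of Sciences*, 72.

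Turansick, C. (2024): "Consumption Dependent Random Utility," arXiv preprint.

Turansick, C. (2025): "An Alternative Approach for Nonparametric Analysis of Random Utility Models," *Journal of Economic Theory*.
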